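\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\minimize}{minimize}

\title{The Mixing method: global convergence on every graph\\ and with every step size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Mixing method is a coordinate descent method for the rank-$k$ factorization of an $n\times n$ semidefinite program with unit diagonal. It is known to reach a global optimum for almost every dense cost matrix when $k>\sqrt{2n}$ and the step size is small. We prove that it converges linearly to a global optimum, almost surely under random initialization, on every graph with almost every choice of weights, for every finite step size, whenever $k(k+3)/2>n$. This rank bound is optimal. The weights need only be generic in $n$ directions, because we show that the factorization of any semidefinite program has a benign landscape above the analogous rank for almost every right-hand side. For almost every dense cost matrix we also remove the step size, without a non-degeneracy assumption, if the coordinates are visited in random order, or if updates below a vanishing tolerance are skipped, or if $k\ge n-1$.
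\end{abstract}

\section{Introduction}

We study the semidefinite program (SDP)
\begin{equation}\label{eq:sdp}
\minimize_{X\succeq0}\ \ip{C}{X}\quad\text{subject to } X_{ii}=1,\ i=1,\dots,n,
\end{equation}
whose best-known instance is the MAXCUT relaxation of \citet{GW}. Large instances are solved by writing $X=V^TV$ with $V\in\R^{k\times n}$ and $k\ll n$ \citep{BM03}. This gives the non-convex problem
\begin{equation}\label{eq:bm}
\minimize_{V\in\M}\ f(V)=\ip{C}{V^TV},\qquad \M=\{V\in\R^{k\times n}:\norm{v_i}=1\text{ for all }i\},
\end{equation}
where $v_i$ is the $i$th column of $V$. The Mixing method of \citet{WCK} improves one column at a time. Their main theorem says that if $k>\sqrt{2n}$ and the step size satisfies $\theta<1/\max_i\norm{c_i}_1$, then for almost every $C$ the method converges to a global optimum almost surely under random initialization.

That theorem leaves out the two features that make the method fast. The first is sparsity. ``Almost every $C$'' refers to Lebesgue measure on all symmetric matrices, so the theorem says nothing about a graph with even one missing edge. The second is long steps. The method is used with exact coordinate minimization, which corresponds to $\theta=\infty$, while the proof needs $\theta$ small enough that a sweep is a diffeomorphism.

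We address sparsity by moving the genericity from the cost matrix to the right-hand side of the constraints. For a fixed $C$, Sard's theorem and the symmetry of the dual matrix show that $f$ is a Morse--Bott function for almost every right-hand side. A spurious second-order critical point can then be slid along its level set until it loses rank, which is a contradiction. We address long steps with a volume estimate that replaces global invertibility.

\subparagraph{Contributions.}
1) For every $C$ and every finite step size, the iterates converge, and almost surely the limit is second-order critical (Theorem~\ref{thm:socp}).
2) For every SDP with $p$ equality constraints and almost every right-hand side, the factorization has no spurious second-order critical point once $k(k+3)/2>p$ (Theorem~\ref{thm:landscape}).
3) On every graph, with almost every choice of weights and every finite step size, the method converges linearly to a global optimum if $k(k+3)/2>n$, or if $k$ exceeds the treewidth by at least two (Theorem~\ref{thm:main}, our main result).
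4) For almost every dense $C$, three versions of the method with no step size have the same guarantee (Theorem~\ref{thm:exact}).

\section{Background and related work}

\paragraph{Landscape of low-rank factorizations.}
An SDP with $p$ constraints that has a solution has one of rank at most $\sqrt{2p}$ \citep{Barvinok,Pataki}. \citet{BVB16,BVB20} proved that for almost every $C$, all second-order critical points are optimal when $k(k+1)/2>p$. \citet{WW} improved this to $k(k+3)/2>p$ and showed that the improved bound is optimal for \eqref{eq:bm}. For \eqref{eq:bm} and \emph{every} $C$, the sharp condition is $k>n/2$ \citep{BVB20,OSV}. \citet{Cifuentes} treats a fixed cost with generic constraint matrices, and \citet{CM} give polynomial bounds for randomly perturbed problems. The generic statements in these papers do not cover \eqref{eq:bm} on a prescribed sparse graph. \citet{Wu} proves optimality when $k$ is at least twice the real rank-width of $C$, for those second-order critical points that satisfy a non-flatness condition. We are not aware of an earlier landscape guarantee near the rank $\sqrt{2p}$ in which only the right-hand side is generic.

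\paragraph{Convergence of the Mixing method.}
For exact steps, \citet{WCK} prove convergence to critical points under the assumption that the normalizers stay bounded away from zero, and they show that non-optimal critical points are generically unstable. The momentum version of \citet{Kim} uses the same assumption. \citet{EOPV} analyze exact steps with random or greedy coordinate selection. They obtain a sublinear rate to first-order criticality, and a local linear rate under a quadratic decay condition that holds for generic dense $C$. Their global guarantee requires additional Lanczos steps. \citet{Ding} relates quadratic growth at maximum-rank solutions to strict complementarity. We need an estimate at all critical points, including saddles.

\paragraph{Saddle avoidance.}
The standard argument combines a local instability statement with the fact that the iteration pulls null sets back to null sets. See \citet{Lee} for diffeomorphisms, \citet{MB} for non-autonomous iterations, and \citet{CLL} for randomized coordinate gradient descent. We follow this scheme. An exact step is singular at every point, so we carry out the pull-back on $n-1$ columns instead of $n$.

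\section{The Mixing method}

Throughout, $n,k\ge2$, and $C$ is symmetric with columns $c_i$. In \eqref{eq:bm} we take $c_{ii}=0$, which changes $f$ by a constant. The \emph{graph} of $C$ has an edge $ij$ when $c_{ij}\ne0$. For a step size $\theta\in(0,\infty]$ put $\beta=1/\theta$. The step $\Phi_i$ replaces $v_i$ by
\begin{equation}\label{eq:step}
\hat v_i=\frac{\beta v_i-g_i}{h_i},\qquad g_i=Vc_i,\qquad h_i=\norm{\beta v_i-g_i},
\end{equation}
and does nothing if the \emph{normalizer} $h_i$ is zero. A step is \emph{exact} if $\beta=0$. A \emph{sweep} applies each $\Phi_i$ once, in the cyclic order $1,\dots,n$ unless we say otherwise.

\begin{algorithm}[h]
\begin{algorithmic}[1]
\State Draw $V^0$ from a distribution that has a density on $\M$
\For{$r=0,1,2,\dots$}
\State $V^{r+1}:=\Phi_n\circ\dots\circ\Phi_1(V^r)$
\EndFor
\end{algorithmic}
\caption{The Mixing method of \citet{WCK} with step size $\theta\in(0,\infty]$}\label{alg}
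\end{algorithm}

We call $V$ \emph{optimal} if $V^TV$ solves the SDP, and write $f^*$ for the optimal value. A run \emph{converges linearly} to $\bar V$ if $\norm{V^r-\bar V}+|f(V^r)-f(\bar V)|\le K\lambda^r$ for some $K$ and $\lambda<1$, which may depend on the run.

\subsection{Convergence properties}

\subparagraph{Convergence to second-order critical points.}
The first result has no hypothesis on $C$.

\begin{theorem}\label{thm:socp}
For every $C$ and every $\theta\in(0,\infty)$, Algorithm~\ref{alg} converges to a critical point from every starting point. Almost surely, the limit is second-order critical.
\end{theorem}

The proof is in Appendix~\ref{app:socp}. If $k>n/2$, every second-order critical point of \eqref{eq:bm} is optimal \citep[Corollary~5.11]{BVB20}, so in that range the method almost surely solves every instance.

\subparagraph{The landscape for a generic right-hand side.}
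The next result holds for a general SDP, in which $\ip{C}{X}$ is minimized over $X\succeq0$ subject to $\mathcal A(X)=b$. Here $\mathcal A$ is a linear map to $\R^p$. Let $\M_b=\{V\in\R^{k\times n}:\mathcal A(V^TV)=b\}$.

\begin{theorem}\label{thm:landscape}
Fix any $C$, $\mathcal A$ and $k$. For almost every $b\in\R^p$, the set $\M_b$ is a smooth manifold (possibly empty), and $f$ has the following properties on it.
\begin{itemize}
\item[\rm(P1)] Near each critical point $\bar V$ we have $|f-f(\bar V)|\le K\norm{\grad f}^2$ for some constant $K$.
\item[\rm(P2)] Every second-order critical point is a local minimizer.
\end{itemize}
If moreover $k(k+3)/2>p$, then every second-order critical point is optimal.
\end{theorem}

The proof is in Section~\ref{sec:landscape}. For diagonal constraints, changing $b$ amounts to replacing $C$ by $DCD$ with $D$ diagonal, and this preserves the graph.

\subparagraph{Global linear convergence on every graph.}
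This is our main result. We write $\tw(G)$ for the treewidth of $G$.

\begin{theorem}\label{thm:main}
Let $C$ be any cost matrix, let $G$ be its graph, and suppose that
\[
k(k+3)/2>n\qquad\text{or}\qquad k\ge\tw(G)+2 .
\]
For almost every positive diagonal matrix $D$, and then for every $\theta\in(0,\infty)$, Algorithm~\ref{alg} with cost $DCD$ almost surely converges linearly to an optimal point. The same conclusion holds for almost every cost matrix supported on $G$.
\end{theorem}

The proof is in Section~\ref{sec:main}. The case of the complete graph contains the main theorem of \citet{WCK}, with a smaller rank and no upper bound on $\theta$.

\subparagraph{Global convergence without a step size.}
For exact steps we return to dense cost matrices. Let $g_i^r$ denote the vector $g_i$ at the moment when column $i$ is visited in sweep $r$.

\begin{theorem}\label{thm:exact}
Let $k(k+3)/2>n$ and $\theta=\infty$. For almost every $C$, the method almost surely converges linearly to an optimal point in each of the following cases.
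\begin{itemize}
\item[\rm(a)] Each sweep uses an independent, uniformly random order.
\item[\rm(b)] The order is cyclic, and a step is skipped when $\norm{g_i^r}\le\tau/(r+1)$, where $\tau>0$ is arbitrary. Only finitely many steps are skipped.
\item[\rm(c)] Algorithm~\ref{alg} is run unchanged, and $k\ge n-1$.
\end{itemize}
If Algorithm~\ref{alg} is run unchanged with $k<n-1$, then almost surely either the same conclusion holds or $\sum_r\min_i\norm{g_i^r}<\infty$.
\end{theorem}

The proof is in Appendix~\ref{app:exact}. The non-degeneracy assumption of \citet{WCK} excludes the last alternative, so under that assumption their exact method is globally convergent. We have not shown that the alternative has probability zero.

\subparagraph{Sharpness.}
The hypotheses of these theorems are there for a reason.

\begin{proposition}\label{prop:sharp}
\leavevmode
\begin{itemize}
\item[\rm(a)] If $k(k+3)/2\le n$, there is a set of cost matrices of positive measure for which, for every $\theta\in(0,\infty)$, we have $\lim f(V^r)>f^*$ on a nonempty open set of starting points. If $k\le n/2$, there is at least one such cost matrix.
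\item[\rm(b)] Let $n=3$, $k\ge3$, $c_{12}=1$ and $c_{13}=c_{23}=2$. For every $\theta\in(0,\infty)$, almost surely $\sum_r\sqrt{f(V^r)-f^*}=\infty$. In particular, the convergence is not linear.
\item[\rm(c)] For $n=4$, $k=2$ and $\theta=\infty$, there is a run of Algorithm~\ref{alg} in which every normalizer is positive and no limit point is critical.
\end{itemize}
\end{proposition}

The proof is in Appendix~\ref{app:sharp}. By (a), the bound $k(k+3)/2>n$ is optimal and the exceptional set in Theorem~\ref{thm:main} cannot be dropped. By (b), the local linear rate stated for all $C$ by \citet{WCK} needs an additional hypothesis. Part (c), in the spirit of \citet{Powell}, shows that exact cyclic steps can fail to converge at all.

\subsection{Proof of Theorem~\ref{thm:landscape}: A generic right-hand side}\label{sec:landscape}

\paragraph{Notations.}
Matrices carry the Frobenius inner product. Put $q(V)=\mathcal A(V^TV)$ and $S_y=C+\mathcal A^*y$. For a direction $\xi\in\R^{k\times n}$ and $\eta\in\R^p$,
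\begin{equation}\label{eq:adjoint}
\eta^Tdq(V)[\xi]=2\ip{\xi}{V\mathcal A^*\eta}.
\end{equation}
Suppose that $b$ is a regular value of $q$. Then $\M_b$ is a manifold with tangent space $\ker dq(V)$ and normal space $\{V\mathcal A^*\eta:\eta\in\R^p\}$. There is a unique $y(V)$, smooth in $V$, for which $VS_{y(V)}$ is tangent. With $S=S_{y(V)}$ we have $\grad f=2VS$, and the Hessian is $2H$, where $H\xi$ is the tangential part of $\xi S$. So $V$ is critical if $VS=0$, and second-order critical if in addition $\ip{\xi}{\xi S}\ge0$ for all tangent $\xi$. A critical point with $S\succeq0$ is optimal, since every feasible $X$ satisfies $\ip CX=\ip SX-y^Tb\ge-y^Tb=f(V)$.

We use two standard facts. A semialgebraic set is a finite disjoint union of smooth submanifolds \citep[Proposition~2.9.10]{BCR}. The Morse--Bott lemma \citep{BH} says that if $Z$ is a submanifold of critical points with $\ker H=T_VZ$ at each $V\in Z$, then near each of its points $f$ has the form $\text{const}+\norm{x}^2-\norm{x'}^2$ in suitable coordinates $(x,x',x'')$.

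\subsubsection*{Proof of technical lemmas.}

The first lemma is the main step. It belongs to the tradition of proving generic regularity by a semialgebraic Sard argument; see for instance \citet{DIL}.

\begin{lemma}\label{lem:mb}
For almost every $b$, the set $\M_b$ is a manifold on which {\rm(P1)} and {\rm(P2)} hold.
\end{lemma}

\begin{proof}
Partition $\R^p$ into finitely many smooth submanifolds $Y$, on each of which $S_y$ has constant rank. Then
\[
\Gamma_Y=\{(V,y):y\in Y,\ VS_y=0\}
\]
is a smooth vector bundle over $Y$. Every tangent vector $(\xi,\eta)$ to $\Gamma_Y$ at $(V,y)$ satisfies $\xi S_y+V\mathcal A^*\eta=0$, and every pair $(\xi,0)$ with $\xi S_y=0$ is tangent. By Sard's theorem, almost every $b$ is a regular value of $q$ and of each map $\Gamma_Y\ni(V,y)\mapsto q(V)$. Fix such a $b$.

For each $Y$, the fiber $F=\{(V,y)\in\Gamma_Y:q(V)=b\}$ is a manifold. On it $y=y(V)$, so $F$ projects diffeomorphically onto a submanifold $Z\subset\M_b$ of critical points. Every critical point lies in one of these submanifolds. Let $V\in Z$ and $S=S_{y(V)}$. Clearly $T_VZ\subset\ker H$.

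Conversely, let $\xi\in\ker H$. Then $dq[\xi]=0$ and $\xi S=-V\mathcal A^*\eta$ for some $\eta$. Since $b$ is a regular value on $\Gamma_Y$, there is a tangent vector $(\xi',\eta')$ to $\Gamma_Y$ with $dq[\xi']=2\eta$. By \eqref{eq:adjoint} and the symmetry of $S$,
\[
\norm{\eta}^2=\ip{\xi'}{V\mathcal A^*\eta}=-\ip{\xi'}{\xi S}=-\ip{\xi'S}{\xi}=\ip{V\mathcal A^*\eta'}{\xi}=\tfrac12\eta'^{\,T}dq[\xi]=0 .
\]
Hence $\xi S=0$, and $(\xi,0)$ is tangent to $\Gamma_Y$. As $dq[\xi]=0$, it is tangent to $F$, so $\xi\in T_VZ$.

Thus the Morse--Bott lemma applies at every critical point. Its normal form gives (P1). At a second-order critical point the variable $x'$ is absent, which gives (P2).
\end{proof}

\begin{lemma}\label{lem:path}
Assume {\rm(P2)}. If a second-order critical point $V$ is joined to a matrix of rank less than $k$ by a continuous path in $\M_b$ along which $f$ is constant, then $V$ is optimal.
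\end{lemma}

\begin{proof}
Call the path $(V_t)_{0\le t\le1}$, with $V_0=V$. The set of $t$ for which $V_t$ is second-order critical is closed. It is also open. Indeed, such a $V_t$ is a local minimizer by (P2), so nearby points with the same value are local minimizers too. Hence $V_1$ is second-order critical.

Choose $w\neq0$ with $w^TV_1=0$. For every $z\in\R^n$, the direction $wz^T$ is tangent at $V_1$ by \eqref{eq:adjoint}. The second-order condition gives $\norm w^2z^TSz\ge0$, where $S=S_{y(V_1)}$. So $S\succeq0$ and $V_1$ is optimal. Since $f(V)=f(V_1)$, so is $V$.
\end{proof}

The next two lemmas construct such paths. The first uses the rank reduction of \citet{Barvinok} and \citet{Pataki}, as in \citet{BM05}, together with a count of tangent directions from \citet{BVB20} and \citet{WW}.

\begin{lemma}\label{lem:rank}
If {\rm(P2)} holds and $k(k+3)/2>p$, then every second-order critical point is optimal.
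\end{lemma}

\begin{proof}
Let $V$ be second-order critical, with $y=y(V)$ and $S=S_y$. We may assume that $z^TSz<0$ for some $z$. Consider the directions $\xi=wz^T+BV$, where $w\in\R^k$ and $B\in\R^{k\times k}$ is symmetric. The condition $dq[\xi]=0$ consists of $p$ linear equations in $k(k+3)/2$ unknowns, so it has a solution $(w,B)\ne(0,0)$.

Because $VS=0$, we have $\ip{\xi}{\xi S}=\norm w^2z^TSz$, which forces $w=0$. Hence $B\ne0$ and $\mathcal A(V^TBV)=0$. Multiply $B$ by a real scalar so that its least eigenvalue is $-1$, and put $V_t=(I+tB)^{1/2}V$ for $0\le t\le1$. Then $q(V_t)=b$ and $V_tS=0$, so $f(V_t)=-y^Tb$ is constant. Since $V_1$ has rank less than $k$, Lemma~\ref{lem:path} applies.
\end{proof}

The second construction is a continuous version of the folding argument that bounds the Gram dimension of a graph by its treewidth plus one \citep{LV}.

\begin{lemma}\label{lem:tw}
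In problem \eqref{eq:bm}, let $C$ be supported on $G$. If {\rm(P2)} holds and $k\ge\tw(G)+2$, then every second-order critical point is optimal.
\end{lemma}

\begin{proof}
Take a rooted tree decomposition of $G$ whose bags have at most $k-1$ vertices. Let $\Pi$ be a hyperplane through the origin containing the vectors of the root bag. We process the other bags, parents before children, and keep the vectors of all processed bags in $\Pi$.

Let $B$ be the next bag and $B'$ its parent. The vectors of $B$ lie in some hyperplane $\Pi'$ through the origin. The normals of $\Pi$ and $\Pi'$ are both orthogonal to the vectors of $B\cap B'$. So there is a continuous path of rotations, starting at the identity and fixing those vectors, that carries $\Pi'$ to $\Pi$. Apply it to all vertices that occur in the subtree rooted at $B$. A vertex that also occurs outside this subtree lies in $B\cap B'$ and does not move. Therefore each bag is either rotated rigidly or left fixed. Every edge lies in a bag, so $f$ stays constant.

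At the end all columns lie in $\Pi$, and Lemma~\ref{lem:path} applies.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:landscape}}
Combine Lemmas~\ref{lem:mb} and~\ref{lem:rank}.\qed

\subsection{Proof of Theorem~\ref{thm:main}: Global linear convergence}\label{sec:main}

Let $\mathcal A(X)=\diag(X)$, $D=\diag(d)$ and $b_i=d_i^2$. The diffeomorphism $V\mapsto VD$ from $\M$ to $\M_b$ identifies the objective for $DCD$ with the objective for $C$. By Lemma~\ref{lem:mb}, properties (P1) and (P2) hold on $\M$ for the cost $DCD$, for almost every $D$.

Let $\mathcal B$ be the set of cost matrices supported on $G$ for which (P1) or (P2) fails. It is semialgebraic by the Tarski--Seidenberg theorem, and hence measurable. By Fubini's theorem, $\{(C,D):DCD\in\mathcal B\}$ is null. So $D^{-1}\mathcal BD^{-1}$ is null for some $D$, and $\mathcal B$ is null.

Now take any cost matrix supported on $G$ that satisfies (P1) and (P2). By Theorem~\ref{thm:socp}, the iterates almost surely converge to a second-order critical point. It is optimal by Lemma~\ref{lem:rank} or Lemma~\ref{lem:tw}. The convergence is linear by (P1) and Lemma~\ref{lem:capture} below.\qed

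\section{Application: the maximum cut problem}

Theorem~\ref{thm:main} applies to a given graph, for example an unweighted one, after an arbitrarily small random rescaling. The rescaling leaves the cost of a sweep at $O(k\cdot\#\text{edges})$.

\begin{corollary}
Let $C\ge0$ be any weighted adjacency matrix, and let $k$ be as in Theorem~\ref{thm:main}. Fix $\epsilon\in(0,1)$ and $\theta\in(0,\infty)$, and draw $d_1,\dots,d_n$ independently and uniformly from $[1-\epsilon,1]$. Almost surely, Algorithm~\ref{alg} with cost $DCD$ converges linearly to a point at which the MAXCUT relaxation $\frac14\sum_{i,j}c_{ij}(1-v_i^Tv_j)$ attains at least $(1-\epsilon)^2$ times its SDP optimum.
\end{corollary}

\begin{proof}
Each term of the sum is nonnegative, and the rescaling multiplies it by a factor in $[(1-\epsilon)^2,1]$. The limit is optimal for the rescaled sum.
\end{proof}

Hyperplane rounding of the limit \citep{GW} therefore has approximation ratio at least $0.878(1-\epsilon)^2$ on every graph.

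\section{Conclusion}

With any finite step size, the Mixing method converges linearly to a global optimum on every graph with generic weights, down to the optimal rank. The statement one would most like is that Theorem~\ref{thm:main} also holds for $\theta=\infty$ with Algorithm~\ref{alg} unchanged. We fall short of it in two respects. Theorem~\ref{thm:exact} covers only dense cost matrices, and for $k<n-1$ it needs a random order, a tolerance, or non-summable normalizers. Runs like the one in Proposition~\ref{prop:sharp}(c) are the obstacle to the second point. Our rates are asymptotic, and we do not bound the number of sweeps by a polynomial in $n$.

\appendix

\section{Proof of Theorem~\ref{thm:socp}: Convergence to second-order critical points}\label{app:socp}

On $\M$ we have $y_i=-v_i^TVc_i$ and $S=C+\diag(y)$. Call a critical point $\bar V$ \emph{proper} if $\beta+\bar y_i>0$ for all $i$. At such a point $\beta\bar v_i-\bar Vc_i=(\beta+\bar y_i)\bar v_i$, so every $\Phi_i$ fixes $\bar V$ and is smooth near it. The lemmas below allow $\beta=0$ and sweeps in any order, for use in Appendix~\ref{app:exact}. The identity in the first one is due to \citet{WCK}.

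\begin{lemma}\label{lem:descent}
The step $\Phi_i$ decreases $f$ by $(\beta+h_i)\norm{\hat v_i-v_i}^2$. If a sweep takes $V$ to $\hat V$, then $\norm{\grad f(V)}\le K_0\norm{\hat V-V}$, where $K_0$ depends only on $C$ and $\beta$.
\end{lemma}

\begin{proof}
At the moment of the step, $g_i=\beta v_i-h_i\hat v_i$, also when $h_i=0$. The decrease is
\[
2g_i^T(v_i-\hat v_i)=2(\beta+h_i)(1-v_i^T\hat v_i)=(\beta+h_i)\norm{\hat v_i-v_i}^2 .
\]
The $i$th column of $\grad f(V)$ is $2P_iVc_i$, where $P_i=I-v_iv_i^T$. Now use $P_ig_i=-h_iP_i(\hat v_i-v_i)$, $h_i\le\beta+\norm{c_i}_1$ and $\norm{Vc_i-g_i}\le\norm{c_i}\norm{\hat V-V}$.
\end{proof}

The next proof is the \L ojasiewicz argument of \citet{AMA}. The \L ojasiewicz inequality says that if $f$ is real analytic, then near any point $\bar V$ we have $|f-f(\bar V)|^{1-\gamma}\le K_1\norm{\grad f}$ for some $K_1$ and $\gamma\in(0,\frac12]$.

\begin{lemma}\label{lem:capture}
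Let $f(V^r)$ be nonincreasing and let $\bar V$ be a limit point of $(V^r)$. Suppose that $V^{r+1}$ is obtained from $V^r$ by a sweep whenever $r$ is large and $V^r$ is close to $\bar V$. If $\beta>0$, or if $\bar V$ is a proper critical point, then $V^r\to\bar V$ and $\bar V$ is critical. Under {\rm(P1)} the convergence is linear.
\end{lemma}

\begin{proof}
Put $e_r=f(V^r)-f(\bar V)\ge0$ and $\ell_r=\norm{V^{r+1}-V^r}$. In either case there are $a>0$ and a ball $\U$ of radius $R$ around $\bar V$ such that every sweep starting in $\U$ has $\beta+h_i\ge a$ for all $i$. Shrink $\U$ so that the \L ojasiewicz inequality holds on it.

Let $r$ be large and $V^r\in\U$. Lemma~\ref{lem:descent} gives $e_r-e_{r+1}\ge a\ell_r^2$ and $e_r^{1-\gamma}\le K_0K_1\ell_r$. If $e_r>0$, concavity gives $e_r^\gamma-e_{r+1}^\gamma\ge\gamma e_r^{\gamma-1}a\ell_r^2$. If $e_r=0$, then $\ell_r=0$. In both cases
\begin{equation}\label{eq:length}
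\ell_r\le K_2\,(e_r^\gamma-e_{r+1}^\gamma),\qquad K_2=K_0K_1/(\gamma a).
\end{equation}
Choose a large $r_0$ with $\norm{V^{r_0}-\bar V}+K_2e_{r_0}^\gamma<R$. By induction all later iterates lie in $\U$, and $\sum\ell_r<\infty$. So $V^r\to\bar V$, and $\grad f(\bar V)=0$ by Lemma~\ref{lem:descent}. Under (P1) we may take $\gamma=\frac12$. Then $e_r-e_{r+1}\ge ae_r/(K_0K_1)^2$ and $\norm{V^r-\bar V}\le K_2\sqrt{e_r}$ for $r\ge r_0$.
\end{proof}

\begin{lemma}\label{lem:sphere}
Let $\alpha\neq0$ and $u\in\R^k$. On the unit sphere consider $\phi(v)=(\alpha v-u)/h$ with $h=\norm{\alpha v-u}$, which is defined except at one point at most. Then
\[
|\det d\phi(v)|=(|\alpha|/h)^{k-1}\,|v^T\phi(v)|,
\]
and preimages of null sets under $\phi$ are null. If $\alpha>0$, then $\phi$ is injective on $\{v:v^T\phi(v)>0\}$.
\end{lemma}

\begin{proof}
The differential is $\alpha/h$ times the orthogonal projection from $v^\perp$ to $\phi(v)^\perp$, which gives the formula. It is singular only where $v^Tu=\alpha$, a null set because $k\ge2$. Elsewhere $\phi$ is a local diffeomorphism, so preimages of null sets are null.

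If $\phi(v)=z$, then $\alpha v=u+hz$. So $h$ is a root of the convex quadratic $\norm{u+hz}^2-\alpha^2$, whose derivative there is $2\alpha v^Tz$. At most one root has a positive derivative. Hence $z$ determines $h$, and then $v$.
\end{proof}

For $\beta>0$, Lemma~\ref{lem:sphere} with $\alpha=\beta$ and Fubini's theorem show that $\{h_i=0\}$ is null and that $\Phi_i$ pulls null sets back to null sets.

The next lemma uses the decrease of a quadratic form under Gauss--Seidel steps, as do \citet{WCK} and \citet{Lee}. Comparing two runs directly lets the order change from sweep to sweep.

\begin{lemma}\label{lem:saddle}
Let $\bar V$ be a proper critical point that is not second-order critical. It has an open neighborhood $\U=\U_1\times\dots\times\U_n$, on which all normalizers are positive, with the following property. For any fixed sequence of sweep orders, the set $T$ of starting points with $V^r\in\U$ for all $r\ge0$ is null.
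\end{lemma}

\begin{proof}
Use the orthogonal projection onto $T_{\bar V}\M$ as a chart, and let $Q(\xi)=\ip{\xi}{H\xi}$. Differentiating \eqref{eq:step} shows that $d\Phi_i(\bar V)$ adds $\delta_i=-(H\xi)_i/(\beta+\bar y_i)$ to column $i$ of $\xi$. This changes $Q$ by
\[
2\delta_i^T(H\xi)_i+\bar y_i\norm{\delta_i}^2=-(2\beta+\bar y_i)\norm{\delta_i}^2 .
\]
Let $J$ be the differential of a sweep at $\bar V$, and put $\Delta=\norm{J\xi-\xi}$. Then $Q(J\xi)\le Q(\xi)-a\Delta^2$ with $a=\min_i(2\beta+\bar y_i)>0$. Each step acts on a vector within $\Delta$ of $\xi$, so $\norm{H\xi}$ is at most a constant times $\Delta$. Also $|Q(\xi)|\le\norm{H\xi}^2/\sigma$, where $\sigma$ is the least modulus of a nonzero eigenvalue of $H$. Hence $|Q(\xi)|\le K^2\Delta^2$ for some $K>0$, uniformly over the finitely many orders.

Put $Q_\epsilon(\xi)=Q(\xi)+\epsilon\norm\xi^2$. Choose $\epsilon>0$ so small that $Q_\epsilon$ takes a negative value and $2K\sqrt\epsilon+\epsilon\le a/2$. If $Q_\epsilon(\xi)<0$, then $\sqrt\epsilon\,\norm\xi\le K\Delta$, and so
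\[
Q_\epsilon(J\xi)-Q_\epsilon(\xi)\le-a\Delta^2+\epsilon(2\norm\xi\Delta+\Delta^2)\le-\tfrac a2\Delta^2\le-2\kappa\norm\xi^2,\qquad\kappa=\frac{a\epsilon}{4K^2}.
\]
Let $\U$ be a small product of balls in the chart. If two points of $\U$ differ by $\xi$, their images under a sweep differ by $\xi'=J\xi+o(1)\norm\xi$, where $o(1)$ tends to zero as $\U$ shrinks. So for small $\U$, the inequality $Q_\epsilon(\xi)<0$ implies
\[
Q_\epsilon(\xi')\le Q_\epsilon(\xi)-\kappa\norm\xi^2\le\bigl(1+\kappa/\norm{H}_{\rm op}\bigr)Q_\epsilon(\xi).
\]
This cannot continue forever inside the bounded set $\U$. Hence any two points of $T$ have a difference with $Q_\epsilon\ge0$. Fix $\xi_0$ with $Q_\epsilon(\xi_0)<0$. The Borel set $T$ meets each line parallel to $\xi_0$ at most once, so it is null.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:socp}.}
Here $\beta>0$. By compactness and Lemma~\ref{lem:capture}, every run converges to a critical point $\bar V$. Let $M$ denote the cyclic sweep.

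\emph{Proper limits.} Countably many of the neighborhoods in Lemma~\ref{lem:saddle} cover the proper critical points that are not second-order critical. A run that converges to such a point has $V^r\in T$ for some $r$ and one of the corresponding null sets $T$. Since $M$ pulls null sets back to null sets, this has probability zero.

\emph{Improper limits.} Letting $r\to\infty$ in $h_i\hat v_i=\beta v_i-g_i$ gives $h_i\to\beta+\bar y_i\ge0$. So if $\bar V$ is not proper, then $\min_ih_i\to0$, while $v_i^T\hat v_i\to1$ for all $i$. Almost surely no normalizer is ever zero. Let $E$ be the Borel set of starting points such that in every sweep
\[
0<\min_ih_i\le\epsilon\qquad\text{and}\qquad v_i^T\hat v_i\ge\tfrac12\ \text{ for all }i .
\]
Almost every run with an improper limit eventually enters $E$, and $M(E)\subset E$. Each step changes a single column. So by Lemma~\ref{lem:sphere}, $M$ is injective on $E$, and there
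\[
|\det dM|\ge2^{-n}(\beta/\epsilon)^{k-1}(\beta/h_{\max})^{(k-1)(n-1)},\qquad h_{\max}=\beta+\max_i\norm{c_i}_1 .
\]
For small $\epsilon$ this is at least $2$. Then $2\vol E\le\vol M(E)\le\vol E<\infty$, so $E$ is null. Its preimages under the powers of $M$ are null as well.\qed

\section{Proof of Theorem~\ref{thm:exact}: Global convergence without a step size}\label{app:exact}

In this appendix $\beta=0$, so $h_i=\norm{g_i}$.

\begin{lemma}\label{lem:nonzero}
For almost every $C$, no critical point has $y_i=0$ for any $i$.
\end{lemma}

\begin{proof}
At a critical point, $X=V^TV$ satisfies $SX=0$. The positive semidefinite matrices $X$ of rank $s$ with unit diagonal form a semialgebraic set of dimension $n(s-1)-\binom s2$. For each of them, the symmetric $S$ with $SX=0$ form a linear space of dimension $\binom{n-s+1}2$. These two numbers add up to $\binom n2$.

If some $z\in\ker X$ has $z_i\ne0$, then $S=zz^T$ shows that $S_{ii}=0$ is a nontrivial linear condition on this space. So these pairs $(X,S)$ with $y_i=S_{ii}=0$ form a semialgebraic set of dimension less than $\binom n2$. The off-diagonal parts $C$ of such $S$ form a null set. Otherwise the $i$th coordinate vector lies in the range of $X$. Then the $i$th column of $S$ vanishes, so $c_i=0$, which is again a null condition.
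\end{proof}

Call a subset of $\M$ \emph{$j$-null} if it is contained in a Borel null set whose definition does not involve $v_j$.

\begin{lemma}\label{lem:jnull}
If $E$ is $j$-null, and $i=j$ or $c_{ij}\ne0$, then $\Phi_i^{-1}(E)$ is $i$-null.
\end{lemma}

\begin{proof}
The case $i=j$ is clear. Let $i\neq j$, and suppose that $V\in E$ implies $(v_l)_{l\ne j}\in E'$, where $E'$ is a Borel null set. Then
\[
\Phi_i^{-1}(E)\subset\{g_i=0\}\cup\bigl\{g_i\neq0,\ (\hat v_i,(v_l)_{l\ne i,j})\in E'\bigr\}.
\]
Neither set on the right involves $v_i$. Fix the columns $v_l$ with $l\ne i,j$. Then $\hat v_i=\phi(v_j)$, where $\phi$ is the map of Lemma~\ref{lem:sphere} with $\alpha=-c_{ij}$. For almost every choice of the fixed columns the section of $E'$ is null, so both sets are null by Fubini's theorem.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:exact}.}
Fix $C$ with all off-diagonal entries nonzero that satisfies (P1), (P2) and the conclusion of Lemma~\ref{lem:nonzero}. By Section~\ref{sec:main}, almost every $C$ qualifies. The continuous function
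\[
\rho(V)=\sum_i\bigl(\norm{Vc_i}+v_i^TVc_i\bigr)\ge0
\]
vanishes exactly at the critical points with $y\ge0$. For our $C$ these points are proper.

\emph{Step 1: it suffices to find a limit point with $\rho=0$.} Let $\bar V$ be such a point. Sweeps that start near $\bar V$ have normalizers bounded away from zero, so for large $r$ they skip nothing in case (b). By Lemma~\ref{lem:capture} the run converges linearly to $\bar V$, and only finitely many steps are skipped. By Lemma~\ref{lem:rank}, it remains to show that $\bar V$ is almost surely second-order critical.

In case (a), condition on the sequence of orders. Consider a set $T$ from Lemma~\ref{lem:saddle}, and let $j$ be the first index updated. The step $\Phi_j$ discards $v_j$, so $T$ is the product of $\U_j$ with a set of values of the other columns. Hence $T$ is $j$-null. Take a countable cover by the neighborhoods of Lemma~\ref{lem:saddle} as before, and form the sets $T$ for all tails of the sequence of orders. If $\bar V$ is not second-order critical, some finite composition of steps $\Phi_i$ maps $V^0$ into one of these countably many sets. There are countably many such compositions, so Lemma~\ref{lem:jnull} shows that these $V^0$ form a null set.

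\emph{Step 2: random order.} The first step of a sweep is at a uniformly random index $i$, and it decreases $f$ by $2(\norm{Vc_i}+v_i^TVc_i)$. So $\mathbb E[f(V^r)-f(V^{r+1})]\ge\frac2n\mathbb E\rho(V^r)$. As $f$ is bounded, $\sum_r\rho(V^r)<\infty$ almost surely. This proves (a).

\emph{Step 3: cyclic order.} Allow $\tau\ge0$, where $\tau=0$ is Algorithm~\ref{alg}, and put
\[
m_r=\max\bigl\{\tau/(r+1),\ \min_i\norm{g_i^r}\bigr\}.
\]
By Lemma~\ref{lem:descent}, $\sum_rm_r\norm{V^{r+1}-V^r}^2<\infty$. If $\sum_rm_r=\infty$, there is a subsequence along which $V^{r+1}-V^r\to0$ and $V^r\to\bar V$ for some $\bar V$. Along it $g_i^r\to\bar Vc_i$. The quantity $\norm{g_i^r}+(v_i^{r+1})^Tg_i^r$ is zero for an executed step, and at most $2\tau/(r+1)$ for a skipped one. Hence $\rho(\bar V)=0$. This proves (b) and the last assertion of the theorem.

\emph{Step 4: large rank.} Let $k\ge n-1$. Just before the step $\Phi_i$, consider the $(n-1)$-dimensional volume spanned by the columns other than $v_i$. It is at most $1$, and almost surely it is positive at the start. While it is positive we have $g_i\ne0$, and the step replaces $v_{i+1}$ in this list by $\hat v_i=-g_i/h_i$, with indices taken modulo $n$. This multiplies the volume by $|c_{i,i+1}|/h_i$. So for some $\nu>0$ and all $R$,
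\[
\prod_{r<R}\prod_i\norm{g_i^r}\ge\nu\Bigl(\prod_i|c_{i,i+1}|\Bigr)^{R}.
\]
The normalizers are bounded above, so $\min_i\norm{g_i^r}$ does not tend to zero. Now (c) follows from Step~3.\qed

\section{Proof of Proposition~\ref{prop:sharp}: Sharpness}\label{app:sharp}

\paragraph{Proof of (a).}
If $k(k+3)/2\le n$, then \eqref{eq:bm} has a non-optimal second-order critical point for a set of $C$ of positive measure \citep[Corollary~1]{WW}. By (P2), it is a local minimizer for almost all of these $C$. If $2\le k\le n/2$, then some $C$ has a non-optimal local minimizer \citep[Theorem~1]{OSV}.

A local minimizer $\bar V$ has $\bar y\ge0$, so it is proper when $\beta>0$. Choose the ball $\U$ in the proof of Lemma~\ref{lem:capture} so small that $f\ge f(\bar V)$ on $\U$ and on its image under a sweep. Then \eqref{eq:length} holds at every iterate in $\U$. So every run that starts close enough to $\bar V$ stays in $\U$, where $f\ge f(\bar V)>f^*$.\qed

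\paragraph{Proof of (b).}
With $a=(1,1,2)^T$ we have $f-f^*=\norm{Va}^2$. The optimal points satisfy $v_1=v_2=-v_3$, so they have rank one. Almost surely $V^0$ has rank $3$ and no normalizer vanishes. Suppose that such a run has $\sum_r\norm{V^ra}<\infty$.

The step $\Phi_i$ multiplies $V$ on the right by an invertible $3\times3$ matrix, which depends only on
\[
h_i=\norm{(\beta+a_i^2)v_i-a_iVa}.
\]
In sweep $r$ we have $|h_i-\beta-a_i^2|\le2\norm{V^ra}$. Hence $V^{r+1}=V^rJ_r$ with $J_r$ invertible and $\sum_r\norm{J_r-J_*}<\infty$, where $J_*$ corresponds to $h_i=\beta+a_i^2$.

With these values, step $i$ fixes each row vector $x$ with $xa=0$, and in general it multiplies $xa$ by $\beta/(\beta+a_i^2)\in(0,1)$. So $J_*$ fixes a plane and its third eigenvalue lies in $(0,1)$. Its powers therefore have operator norm at most some $K$, and second singular value $\sigma_2$ at least $1$. Expanding the product gives
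\[
\norm{J_{r_0}\cdots J_{r-1}-J_*^{\,r-r_0}}_{\rm op}\le K\Bigl(\exp\Bigl(K\sum_{s\ge r_0}\norm{J_s-J_*}\Bigr)-1\Bigr)\le\tfrac12
\]
for a large $r_0$ and all $r>r_0$. Thus $\sigma_2(V^r)\ge\sigma_3(V^{r_0})/2>0$ for all $r>r_0$. But every limit point is optimal and has rank one, a contradiction.\qed

\paragraph{Proof of (c).}
Let $\varphi=\pi/8$, $c_{12}=c_{23}=c_{34}=c_{14}=1$ and $c_{13}=c_{24}=-2\cos\varphi$. Identify $\R^2$ with $\mathbb C$. Start from $(v_2,v_3,v_4)=(u_{-1},u_0,u_1)$, and let $u_2,u_3,\dots$ be the columns in the order in which they are computed. A sequence of unit complex numbers is a run with positive normalizers exactly when
\[
h_su_s=-(u_{s-1}-2\cos\varphi\,u_{s-2}+u_{s-3}),\qquad h_s>0\quad(s\ge2).
\]
Write $u_s/u_{s-1}=e^{\mathrm i(\varphi+\epsilon_s)}$. Dividing by $u_s$ and conjugating turns the equation into $-h_s=F(\epsilon_s,\epsilon_{s-1},\epsilon_{s-2})$, where
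\[
F(x,x',x'')=e^{\mathrm i(\varphi+x)}\bigl(1-2\cos\varphi\,e^{\mathrm i(\varphi+x')}+e^{\mathrm i(2\varphi+x'+x'')}\bigr).
\]
We have $F(0)=0$, and the linear part of $F$ is $\mathrm i(-e^{\mathrm i\varphi}x'+e^{3\mathrm i\varphi}x'')$. So the equations $\operatorname{Im}F=0$ read
\[
\epsilon_j=\mu\epsilon_{j-1}+N(\epsilon_{j+1},\epsilon_j,\epsilon_{j-1})\quad(j\ge1),\qquad\mu=\frac{\cos3\varphi}{\cos\varphi}=\sqrt2-1,
\]
where $N$ is smooth and $N(0)=0$, $dN(0)=0$. For small $\delta>0$, the map
\[
(\epsilon_j)_{j\ge0}\longmapsto\Bigl(\delta\mu^j+\sum_{l=1}^j\mu^{j-l}N(\epsilon_{l+1},\epsilon_l,\epsilon_{l-1})\Bigr)_{j\ge0}
\]
is a contraction of the ball of radius $2\delta$ in the norm $\sup_j\mu^{-j}|\epsilon_j|$, because the sum is $O(\delta^2\mu^j)$ and has Lipschitz constant $O(\delta)$ in this norm. Its fixed point solves the equations and satisfies $\epsilon_j=\delta\mu^j(1+O(\delta))$. Then
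\[
h_s=-\operatorname{Re}F=\delta\mu^{s-2}\bigl(\sin3\varphi-\mu\sin\varphi+O(\delta)\bigr)>0,
\]
so this is a run of Algorithm~\ref{alg}. Its limit points are rotations of $(1,e^{\mathrm i\varphi},e^{2\mathrm i\varphi},e^{3\mathrm i\varphi})$. At that point $g_2=2\cos\varphi\,(e^{\mathrm i\varphi}-e^{3\mathrm i\varphi})$ is not parallel to $v_2=e^{\mathrm i\varphi}$. Hence no limit point is critical.\qed

\end{document}
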